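\documentclass{amsart}
\usepackage[letterpaper,hmargin=0.9in,vmargin=0.8in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sB}{\beta\mathcal{B}}
\newcommand{\rB}{\mathcal{B}^{\mathsf{rk}}}
\newcommand{\W}[1]{\widehat{d_{W^{#1}}}}
\newcommand{\pmd}{\mathbf{pmod}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
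\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dft}{def}

\title[Wasserstein stability of multigraded Betti numbers]{On the Wasserstein stability of multigraded Betti numbers\\ in any number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multigraded Betti numbers of $n$-parameter persistence modules are bottleneck stable for every $n$.
Beyond one parameter, however, a Wasserstein bound independent of the size of the modules has been available only for exponent $1$ and $n=2$.
We prove such bounds for all $n\geq 2$.
For $1<p<\infty$ and modules presented in a cube of side $R$, the signed $q$-Wasserstein dissimilarity between the Betti numbers is at most $C\,R^{(n-2)/q}(d_I^p)^{p/q}$, where $d_I^p$ is the $p$-presentation distance, $q=p+n-2$, and $C$ depends only on $n$ and $p$.
No smaller $q$ is possible.
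The case $n=2$ answers a question of Oudot and Scoccola.
We prove the analogous theorem for the rank exact signed barcode, where the sharp exponent is $q=p+2n-2$.
As consequences, we extend to any number of parameters the cellular Wasserstein stability theorem of Skraba and Turner and, for images, the stability theorem for Lipschitz functions of Cohen-Steiner, Edelsbrunner, Harer, and Mileyko.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}

One-parameter persistence has two kinds of stability theorems.
Bottleneck stability bounds the largest displacement of a bar.
Wasserstein stability \cite{cehm,skraba-turner} bounds the displacements of all bars together, which is the kind of control needed when barcodes are used as measures.

With several parameters, the role of the barcode is often played by a signed barcode read off a minimal resolution, and the first kind of theorem is known.
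Oudot and Scoccola \cite{oudot-scoccola} proved that multigraded Betti numbers are bottleneck stable, and Botnan, Oppermann, Oudot, and Scoccola \cite{boos} proved the same for the finer rank exact decomposition.
Much less is known about the second kind.
There is a $1$-Wasserstein bound for Betti numbers when $n\leq 2$ \cite[Theorem~1.5]{oudot-scoccola}.
The other bounds in \cite{oudot-scoccola} for finite exponents are derived from the bottleneck bound, and they grow with the number of Betti numbers.
Whether a uniform bound holds for general $p$ and $n$ is \cite[Question~9.1]{oudot-scoccola}, and the case of more than two parameters is raised again in \cite{loiseaux}.

There are two obstacles.
First, the $p$-presentation distance is the length of a shortest chain of perturbations, while the signed $p$-Wasserstein dissimilarity violates the triangle inequality when $p>1$.
Estimates for single perturbations therefore cannot be added.
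Second, when $n\geq 3$, moving one relation can move arbitrarily many higher syzygies.
We show that the first obstacle costs only a constant factor, and that the second costs exactly a shift of the Wasserstein exponent by $n-2$.

\subsection*{Mathematical framework}

Further details are in \cref{sec:background}.
All modules are finitely presentable functors from $\R^n$ to vector spaces over a fixed, arbitrary field $\kk$.
For $R>0$, we write $\pmd^n_R$ for the category of modules that have a presentation with all generators and relations in $[0,R]^n$.

A \emph{barcode} is a finite multiset of points of $\R^n$, and a \emph{signed barcode} is a pair of barcodes.
The \emph{Betti signed barcode} $\sB(M)=(\beta_{2\N}(M),\beta_{2\N+1}(M))$ collects the multigraded Betti numbers of $M$ in even and in odd homological degrees.
Following \cite{oudot-scoccola}, the \emph{signed $q$-Wasserstein dissimilarity} is given by
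\[
\W{q}(\B,\C)^q=\min_{\pi}\sum_{a}\|a-\pi(a)\|_q^q,
\]
where $\pi$ ranges over the bijections $\B_+\cup\C_-\to\C_+\cup\B_-$, and it is infinite if there are none.

The \emph{rank exact decomposition} $\rB(M)$ of \cite{boo,boos} is defined in the same way from a minimal resolution by hook modules, and it determines the rank invariant of $M$.
Its bars are pairs $a<b$ with $a\in\R^n$ and $b\in\R^n\cup\{\infty\}$.
A finite bar is a point of $\R^{2n}$, and an infinite bar is a point of $\R^n$.
We define $\W{q}$ as above, with the usual conventions for persistence diagrams.
Infinite bars are matched with infinite bars, and a finite bar may stay unmatched, in which case it contributes the $q$th power of its $\ell^q$-distance to the diagonal $\{(c,c):c\in\R^n\}$.

We compare modules using the \emph{$p$-presentation distance} $d^p_I$ of Bjerkevik and Lesnick \cite{bjerkevik-lesnick}.
It is the $p$-Wasserstein distance between barcodes when $n=1$, and the interleaving distance when $p=\infty$.

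\subsection*{Contributions}

Our main result is proven in \cref{sec:betti}.

\begin{theorem}\label{thm:main}
Let $n\geq 2$, $1<p<\infty$, and $q=p+n-2$.
There is a constant $C$, depending only on $n$ and $p$, such that for all $R>0$ and all $M,N\in\pmd^n_R$,
\[
\W{q}\big(\sB(M),\sB(N)\big)^q\;\leq\; C\,R^{\,n-2}\; d^p_I(M,N)^p .
\]
\end{theorem}

The bound does not involve the number of generators, relations, or syzygies.
When $n=2$ it does not involve $R$ either, and every pair of modules lies in $\pmd^2_R$ for some $R$ after a translation.
Adding the cases $p\in\{1,\infty\}$ from \cite{oudot-scoccola}, we obtain a positive answer to \cite[Question~9.1]{oudot-scoccola} for two parameters.

\begin{corollary}\label{cor:two}
For every $p\in[1,\infty]$ there is a constant $c_p$ such that all two-parameter modules satisfy
$\W{p}(\sB(M),\sB(N))\leq c_p\, d^p_I(M,N)$.
\end{corollary}

In \cref{sec:rank} we treat the rank invariant.
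To our knowledge, no size-independent Wasserstein bound was known for its signed barcodes, even for $n=2$.

\begin{theorem}\label{thm:rank}
Let $n\geq 2$, $1<p<\infty$, and $q=p+2n-2$.
There is a constant $C$, depending only on $n$ and $p$, such that for all $R>0$ and all $M,N\in\pmd^n_R$,
\[
\W{q}\big(\rB(M),\rB(N)\big)^q\;\leq\; C\,R^{\,2n-2}\; d^p_I(M,N)^p .
\]
\end{theorem}

The elementary examples of \cref{sec:sharp} show that the exponents in both theorems are the right ones.

\begin{proposition}\label{prop:sharp}
Let $n\geq 2$ and $1\leq p,q<\infty$, and let $k\geq 1$ and $m\geq 2$ be integers.
\begin{enumerate}
\item There are $M,N\in\pmd^n_1$ with $d^p_I(M,N)^p\leq km^{-p}$ and $\W{q}(\sB(M),\sB(N))^q\geq km^{n-2-q}/(n-2)!$.
\item There are $M,N\in\pmd^n_3$ with $d^p_I(M,N)^p\leq km^{-p}$ and $\W{q}(\rB(M),\rB(N))^q\geq km^{2n-2-q}/(2n-2)!$.
\end{enumerate}
\end{proposition}

If $q<p+n-2$, take $k=\lceil m^{p-\gamma}\rceil$ in (1), with $\gamma>0$ small, and let $m\to\infty$.
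Then $d^p_I\to0$ while $\W{q}\to\infty$.
Since $\W{q}$ decreases with $q$, we conclude that, for $1<p<\infty$ and modules presented in a fixed cube, \emph{$d^p_I$ controls the Betti numbers in $\W{q}$ if and only if $q\geq p+n-2$}.
At $q=p+n-2$, the same examples show that the power of $d^p_I$ in \cref{thm:main} cannot be changed.
Part (2) gives the corresponding statements for \cref{thm:rank}.

We in fact prove both theorems for an algebraic distance $\Delta_p$ that is bounded by $4n\,d^p_I$.
This lets us pass to the homology of filtrations in any number of parameters, which we do in \cref{sec:consequences}.

\begin{corollary}\label{cor:cellular}
Let $n\geq2$, $1<p<\infty$, and $q=p+n-2$.
There is a constant $C$, depending only on $n$ and $p$, such that for all monotonic functions $f,g$ from the cells of a finite CW-complex to $[0,R]^n$,
\[
\sum_{i\in\N}\W{q}\big(\sB(H_i(f)),\sB(H_i(g))\big)^q\;\leq\; C\,R^{\,n-2}\sum_{\sigma}\|f(\sigma)-g(\sigma)\|_p^p .
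\]
\end{corollary}

The next consequence does not depend on the mesh.
Given $f:[0,1]^D\to[0,1]^n$, let $f_j$ be the $n$-channel image obtained by sampling $f$ at resolution $2^{-j}$.
That is, $f_j$ assigns to each cell of the cubical grid of mesh $2^{-j}$ the coordinatewise maximum of $f$ on its vertices.

\begin{corollary}\label{cor:lipschitz}
Let $n\geq 2$, $D\geq1$, and $D+n-2<q<\infty$.
There is a constant $C$, depending only on $n$, $D$, and $q$, such that for all $f,g:[0,1]^D\to[0,1]^n$ that are $1$-Lipschitz for the sup norms, and all $i,j,j'\in\N$,
\[
\W{q}\big(\sB(H_i(f_j)),\sB(H_i(g_{j'}))\big)\;\leq\; C\,\Big(\|f-g\|_\infty+2^{-\min(j,j')}\Big)^{1-(D+n-2)/q}.
\]
\end{corollary}

Both corollaries also hold for $\rB$, with $2n-2$ in place of $n-2$.

\medskip

The proof of \cref{thm:main} has three steps.
\begin{enumerate}
\item We define an $\ell^p$-size for modules that is subadditive under extensions (\cref{sec:size}).
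A chain of perturbations from $M$ to $N$, of any length, then collapses to a single diagram $M\to Y\leftarrow N$ with small kernels and cokernels.
\item We assign a cost to a matrix between free modules by factoring it through a weighted network, and we show that mutually inverse matrices of low cost yield a matching of low cost (\cref{sec:networks}).
\item We approximate a small module on all dyadic grids at once, and obtain a low-cost contraction of its free resolution (\cref{sec:betti}).
The exponent $n-2$ enters here, as the dimension of the family of axis-parallel lines of a given direction in a coordinate hyperplane.
\end{enumerate}

\subsection*{Related work}

The closest work is \cite{oudot-scoccola}, from which we take the signed dissimilarities and the idea of comparing the even part of one resolution, together with the odd part of the other, with the remaining terms.
Our matching result, \cref{prop:matching}, is an $\ell^q$-analogue of Bjerkevik's stability theorem for free modules \cite{bjerkevik}.
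Ordering generators by the sum of their coordinates, so as to make a matrix triangular, is his idea.
We combine it with linear programming duality and with vertex cuts in a network.

Defining a distance from a subadditive size of kernels and cokernels is a known construction \cite{noise,bss,skraba-turner,amplitudes}.
What is new in \cref{sec:size} is the size function itself, which for $n=1$ is the $p$-norm of the bar lengths studied in \cite{skraba-turner}.
Bjerkevik and Lesnick \cite{bjerkevik-lesnick} prove a cellular stability theorem for $d^p_I$ when $n\leq2$; \cref{cor:cellular} does not rely on it.
The use of meshes of varying scale in \cref{cor:lipschitz} is modeled on \cite{cehm}.
The link between hooks and kernels of structure morphisms comes from \cite{boo,boos}.
Resolutions of kernel modules also appear in the work of Asashiba and Patel \cite{asashiba-patel}, whose stability theorem is of bottleneck type.

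\section{Background and notation}\label{sec:background}

From now on $n\geq2$ and $1<p<\infty$, except in \cref{sec:sharp}, where $p=1$ is allowed.
We write $x\lesssim y$ if $x\leq Cy$ for a constant $C$ that depends only on $n$ and $p$.
For $z\in\R^n$ and $r\in\R$, we let $z+r=z+r\one$, where $\one=(1,\dots,1)$.
Minima of vectors are taken coordinatewise.

\subsection*{Persistence modules}
Finitely presentable modules form an abelian category, and all our submodules and quotients are taken in it.
If $I\subseteq\R^n$ is order-convex, then $\kk_I$ is the functor with value $\kk$ on $I$, value $0$ elsewhere, and identity maps within $I$.
The free module $F_a$ is $\kk_I$ for $I=\{z\geq a\}$.
The shift of $M$ is $M[r](z)=M(z+r)$.
An \emph{$r$-interleaving} is a pair of morphisms $M\to N[r]$ and $N\to M[r]$ whose composites are the structure morphisms $M\to M[2r]$ and $N\to N[2r]$.

A module $M$ is in $\pmd^n_R$ exactly when it vanishes outside $[0,\infty)^n$ and all the maps $M(\min(z,R\one))\to M(z)$ are isomorphisms.
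So $\pmd^n_R$ is closed under finite direct sums, kernels, and cokernels.

\subsection*{Betti numbers}
We use the following standard facts; see \cite{miller-sturmfels} and \cite[Section~2]{oudot-scoccola}.
Every module $M$ has a finite minimal free resolution $P_\bullet$, and $\beta_k(M)$ is the multiset of grades of a basis of $P_k$.
The multiplicity of $z$ in $\beta_k(M)$ is the dimension of the $k$th left derived functor of
\[
T_z(M)=M(z)\Big/\sum_{y<z}\im\big(M(y)\to M(z)\big).
\]
The $l$th coordinate of a point of $\beta_k(M)$ is the $l$th coordinate of some label in any presentation of $M$.
The total number $|\beta(M)|=\sum_k|\beta_k(M)|$ is subadditive under extensions.
It is at most $2^n$ for $\kk_I$ when $I$ is a product of intervals $[s,t)$ with $s<t\leq\infty$.

\subsection*{Matrices}
We equip every free module with a homogeneous basis, and identify the basis with the barcode of its grades, or \emph{labels}.
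A \emph{matrix from $A$ to $B$}, for barcodes $A$ and $B$, is any linear map $\kk^A\to\kk^B$.
It has \emph{rise at most $r$} if $b\leq a+r$ whenever its $(b,a)$ entry is non-zero.
For free modules $P$ and $Q$, the morphisms $P\to Q[r]$ are exactly the matrices of rise at most $r$.
When we say \emph{morphism} without mentioning a shift, we mean rise at most $0$.

Lifting an interleaving to free resolutions, by the comparison theorem of homological algebra, gives the following.

\begin{lemma}\label{lem:lift}
Let $P$ and $Q$ be the minimal resolutions of two $r$-interleaved modules.
There are matrices $u:P\to Q$ and $v:Q\to P$ of degree $0$ and rise at most $r$ that commute with the differentials, and a matrix $h:P\to P$ of degree $1$ and rise at most $2r$, such that $1-vu=dh+hd$.
\end{lemma}

\subsection*{The presentation distance}
For a function $f$ from a finite set to $\R^n$, let $\|f\|_p^p=\sum_\sigma\|f(\sigma)\|_p^p$.
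By definition \cite{bjerkevik-lesnick}, $d^p_I$ is the largest extended pseudodistance such that $d^p_I(M,N)\leq\|f-g\|_p$ whenever $M$ and $N$ have presentations with the same underlying matrix and with labels $f$ and $g$.

\subsection*{Rank exact resolutions}
For $a<b$ in $\R^n$, the \emph{finite hook} $L_{a,b}$ is $F_a/F_b$, so that $\Hom(L_{a,b},M)=\ker(M(a)\to M(b))$.
The \emph{infinite hook} $L_{a,\infty}$ is $F_a$.
By \cite{boo,boos}, every module $M$ has a finite resolution $L_\bullet\to M$ by finite direct sums of hooks that stays exact under $\Hom(L,-)$ for every hook $L$, and that is minimal in the sense that no component of a differential is an isomorphism between two hooks.
It is unique up to isomorphism.
We write $\beta^{\mathsf{rk}}_k(M)$ for the multiset of hooks in $L_k$, and $\rB(M)=(\beta^{\mathsf{rk}}_{2\N}(M),\beta^{\mathsf{rk}}_{2\N+1}(M))$.

\section{An $\ell^p$-size for multiparameter persistence modules}\label{sec:size}

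In this section we define the size $\|X\|_p$ and the distance $\Delta_p$, compare $\Delta_p$ with $d^p_I$, and show that a module of small size has grid approximations with few Betti numbers.

\subsection{Width and size}

\begin{definition}
A \emph{slab of width $\eta$} is a set $\{z\in\R^n: s\leq z_l<s+\eta\}$, for some $l$ and $s$.
A \emph{plate of width $\eta$} is a finitely presentable module isomorphic to $\kk_I$, where $I$ is an order-convex subset of such a slab.
The \emph{width} $w(X)\in[0,\infty]$ of a module $X$ is the infimum of $\eta_1+\dots+\eta_m$ over all filtrations $0=X_0\subseteq\dots\subseteq X_m=X$ in which $X_j/X_{j-1}$ is a plate of width $\eta_j$.
For $r\geq0$, let $E_rX=\im(X\to X[r])$.
The \emph{size} $\|X\|_p$ of $X$ is defined by
\[
\|X\|_p^p=p(p-1)\int_0^\infty w(E_rX)\,r^{p-2}\,dr .
\]
\end{definition}

A subquotient of a plate is a plate of the same width.
Hence $w$ does not increase on passing to a subquotient.
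It is also subadditive under extensions and invariant under shifts.
The functor $E_r$ preserves monomorphisms and epimorphisms, $E_rX$ is a quotient of $X$, and $E_rE_s=E_{r+s}$.
In particular, $w(E_rX)$ is a non-increasing function of $r$.

\begin{lemma}\label{lem:size}
The size has the following properties.
\begin{enumerate}
\item If $X'$ is a subquotient of $X$, then $\|X'\|_p\leq\|X\|_p$.
\item If $0\to X'\to X\to X''\to0$ is exact, then $\|X\|_p\leq\|X'\|_p+\|X''\|_p$.
\item If $X$ is a direct sum of plates of widths $\eta_1,\dots,\eta_m$, then $\|X\|_p^p\leq\sum_j\eta_j^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $E_rX'$ is a subquotient of $E_rX$.
For (3), note that $E_r$ sends a plate of width $\eta$ to a plate of width $\max(\eta-r,0)$, and that $p(p-1)\int_0^\eta(\eta-r)r^{p-2}dr=\eta^p$.

For (2), let $r,s\geq0$, and let $U$ be the kernel of the epimorphism $E_sX\to E_sX''$.
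Then $U\subseteq X'[s]$, so the submodule $E_rU$ of $E_{r+s}X$ has width at most $w(E_rX')$.
The epimorphism $E_sX\to E_{r+s}X$ maps $U$ onto $E_rU$, so $E_{r+s}X/E_rU$ is a quotient of $E_sX''$.
Therefore
\[
w(E_{r+s}X)\leq w(E_rX')+w(E_sX'').
\]
Fix $\theta\in(0,1)$, apply this to $(\theta r,(1-\theta)r)$, and integrate, to get
\[
\|X\|_p^p\leq\theta^{1-p}\|X'\|_p^p+(1-\theta)^{1-p}\|X''\|_p^p .
\]
The infimum of the right-hand side over $\theta$ is $(\|X'\|_p+\|X''\|_p)^p$.
\end{proof}

\subsection{The algebraic distance}

The \emph{defect} of a morphism $\varphi$ is $\dft(\varphi)=\|\ker\varphi\|_p+\|\coker\varphi\|_p$.
Fix $R>0$.
For $M,N\in\pmd^n_R$, define
\[
\Delta_p(M,N)=\inf\big\{\dft(\varphi)+\dft(\psi)\;:\;M\xrightarrow{\varphi}Y\xleftarrow{\psi}N\text{ in }\pmd^n_R\big\}.
\]

\begin{lemma}\label{lem:triangle}
The function $\Delta_p$ is an extended pseudodistance on $\pmd^n_R$.
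\end{lemma}

\begin{proof}
By \cref{lem:size} and the kernel--cokernel exact sequence of a composite, the defect is subadditive under composition.
A pushout of a morphism has the same cokernel, and its kernel is a quotient of the original kernel, so the defect does not increase under pushout.
Given $M\to Y\leftarrow N\to Y'\leftarrow N'$, let $Y''$ be the pushout of $Y\leftarrow N\to Y'$.
The total defect of $M\to Y''\leftarrow N'$ is then at most the sum of the four given defects.
\end{proof}

\begin{lemma}\label{lem:relabel}
Let $C^f$ and $C^g$ be finite complexes of free modules with the same underlying matrices, and with labels $f$ and $g$ in $[0,R]^n$.
Then $\Delta_p(H_iC^f,H_iC^g)\leq4n\|f-g\|_p$, where the norm is taken over the basis elements of degrees $i$ and $i+1$.
\end{lemma}

\begin{proof}
The labels $e=\min(f,g)$ define a complex $C^e$ with the same matrices, which contains $C^f$ and $C^g$.
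The $k$th term of $C^e/C^f$ is $\bigoplus_\sigma F_{e(\sigma)}/F_{f(\sigma)}$, where $\sigma$ runs over the basis in degree $k$.
Lowering $f$ to $e$ one coordinate at a time filters this module in $n$ steps.
The $l$th step is a direct sum of plates of widths $f(\sigma)_l-e(\sigma)_l\leq|f(\sigma)_l-g(\sigma)_l|$.
By \cref{lem:size}, for $k\in\{i,i+1\}$ the $k$th term has size at most $n\|f-g\|_p$.

By the long exact sequence, the kernel and cokernel of $H_iC^f\to H_iC^e$ are subquotients of the terms of degrees $i+1$ and $i$.
So this morphism has defect at most $2n\|f-g\|_p$, and the same holds for $H_iC^g\to H_iC^e$.
\end{proof}

\begin{proposition}\label{prop:compare}
For $M,N\in\pmd^n_R$, we have $\Delta_p(M,N)\leq4n\,d^p_I(M,N)$.
\end{proposition}

\begin{proof}
Given a presentation of any module $M$, move each coordinate of each label to the nearest point of $[0,R]$.
This operation is order-preserving, so the result presents a module $M^\square\in\pmd^n_R$.
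For $z\geq0$ we have $M^\square(z)=M(z')$, where $z'$ is obtained by replacing each coordinate $z_l\geq R$ with a sufficiently large number.
Hence $M^\square$ does not depend on the presentation, and $M^\square\cong M$ if $M\in\pmd^n_R$.

By \cref{lem:triangle}, $(M,N)\mapsto\Delta_p(M^\square,N^\square)/4n$ is an extended pseudodistance on all modules.
Suppose that $M$ and $N$ have presentations with the same matrix and with labels $f$ and $g$.
Moving labels as above does not increase $\|f-g\|_p$, so \cref{lem:relabel} with $i=0$ bounds this pseudodistance by $\|f-g\|_p$.
It is therefore at most $d^p_I$.
\end{proof}

\subsection{Grid approximations}

\begin{proposition}\label{prop:grid}
Let $X\in\pmd^n_R$ with $\|X\|_p<\infty$.
Then $X(R\one)=0$.
For each $0<r\leq R$ there is a module $X_r$ that is $r$-interleaved with $X$ and satisfies
\[
|\beta(X_r)|\leq2^n\Big(\frac{3R}{r}\Big)^{n-2}\,\frac{w(E_rX)}{r}.
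\]
Moreover, $X_R=0$.
\end{proposition}

\begin{proof}
Since $w(E_rX)$ is non-increasing and the size is finite, $w(E_rX)<\infty$ for all $r>0$.
So $E_rX$ is supported on finitely many slabs, and it vanishes at $t\one$ for large $t$.
Its value there is $X(R\one)$.
Thus $X(R\one)=0$, and it follows that $E_RX=0$.

Fix $r$, and filter $E_rX$ by plates of total width $W$, with $W$ so close to $w(E_rX)$ that $W/r$ and $w(E_rX)/r$ have the same integer part.
Each plate comes with a slab $\{s\leq z_l<s+\eta\}$.
For $\theta\in[0,r)$, call an \emph{incidence} a pair consisting of a plate and a point of $(\theta+r\Z)\cap[s,s+\eta)$.
The number of incidences has average $W/r$ over $\theta$.
We can thus fix $\theta$ for which it is at most $w(E_rX)/r$.

Let $\lfloor z\rfloor$ be the largest point of the lattice $\theta\one+r\Z^n$ below $z$, and define $X_r(z)=(E_rX)(\lfloor z\rfloor)$.
In particular $X_R=0$.
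The maps
\[
X(z)\to X(\lfloor z+r\rfloor)\to X_r(z+r)\qquad\text{and}\qquad X_r(z)\subseteq X(\lfloor z\rfloor+r)\to X(z+r)
\]
form an $r$-interleaving.

Let $\Gamma=\{\theta,\theta+r,\dots,\theta+\lceil R/r\rceil r\}^n$, a grid with at most $3R/r$ values in each coordinate.
Since $E_rX\in\pmd^n_R$, the module $X_r$ is obtained by restricting $E_rX$ to $\Gamma$ and extending back to $\R^n$.
Here the value of the extension at $z$ is the value at the largest grid point below $z$, or zero if there is none.
This operation is exact, so we may apply it to each plate $\kk_I$ separately.

Suppose that the slab of $\kk_I$ constrains the coordinate $l$, and choose $l'\neq l$.
Partition $\Gamma$ into lines parallel to the $l'$th axis, and order the lines by a linear extension of the product order on the other coordinates.
This filters the restriction of $\kk_I$, with one layer for each line.
By convexity, $I$ meets each line in a segment.
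So each non-zero layer extends to the module of a product of intervals, which has at most $2^n$ Betti numbers.
At most $(3R/r)^{n-2}$ lines meet $I$ for each incidence of the plate.
Summing over all plates gives the bound.
\end{proof}

\section{Matchings from networks}\label{sec:networks}

In this section we measure how far a matrix is from being a morphism, in an $\ell^q$ sense, and we turn invertible matrices into matchings.
The exponent $q\in[1,\infty)$ is arbitrary.

\begin{definition}\label{def:network}
Let $A$ and $B$ be barcodes.
A \emph{network} from $A$ to $B$ is a finite directed acyclic multigraph with a scalar in $\kk$ on each edge, and with a \emph{position} $z_v\in\R^n$ and a \emph{weight} $r_v\geq0$ at each vertex $v$, subject to two conditions.
\begin{enumerate}
\item The vertex set contains disjoint copies of $A$ (the \emph{inputs}) and $B$ (the \emph{outputs}), positioned at their labels.
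No edge enters an input or leaves an output.
\item If a directed path goes from $u$ to $v$, and $\rho$ is the largest weight of a vertex on it, then $z_v\leq z_u+\rho$.
\end{enumerate}
The network \emph{computes} the matrix whose $(b,a)$ entry is the sum, over all paths from $a$ to $b$, of the product of the scalars on the path.
The \emph{cost} of the network is $\sum_vr_v^q$.
The cost of a matrix is the infimum of the costs of the networks that compute it.
\end{definition}

\begin{lemma}\label{lem:cost}
Morphisms of free modules have cost $0$.
Whenever the sum or the product is defined,
\[
\cost(f\pm g)\leq\cost(f)+\cost(g)\qquad\text{and}\qquad\cost(gf)\leq2^q\big(\cost(f)+\cost(g)\big).
\]
\end{lemma}

\begin{proof}
For a morphism, use one edge for each non-zero entry, and zero weights.
For a sum, glue two networks along their inputs and along their outputs, giving each glued vertex the larger of its two weights.
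Every path then lies in one of the two networks.
For a product, glue the outputs of the first network to the inputs of the second in the same way, and double all the weights.
Every path is then a concatenation of at most two old paths, so condition (2) holds.
\end{proof}

Extracting a block of a matrix, or inserting one, amounts to composing with morphisms.
So a matrix built in a bounded number of steps from morphisms and matrices of cost at most $\tau$, using sums, products, and blocks, has cost at most a constant times $\tau$.

\begin{proposition}\label{prop:matching}
Let $f:\kk^A\to\kk^B$ and $g:\kk^B\to\kk^A$ be mutually inverse.
There is a bijection $\pi:A\to B$ with
\[
\sum_{a\in A}\|a-\pi(a)\|_q^q\;\leq\; n\,(4n+4)^q\,\big(\cost(f)+\cost(g)\big).
\]
\end{proposition}

\begin{proof}
Glue networks for $f$ and $g$ as in \cref{lem:cost}.
We get a network from $A$ to $A$ that computes the identity, and in which every path from an input to an output passes through a vertex of $B$.
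It suffices to bound the cost of an optimal bijection by $n(2n+2)^q\sum_vr_v^q$, where the sum is over this network.

\emph{Paths that do not descend are confined.}
Let $\alpha(z)=z_1+\dots+z_n$, and let $Q_v=\{z:\|z-z_v\|_\infty\leq(n+1)r_v\}$.
Consider a path from an input $a$ to an output $a'$ with $\alpha(a')\geq\alpha(a)$, and let $v$ be a vertex of largest weight $\rho=r_v$ on it.
We have $a'\leq a+\rho$, and hence $a'\geq a-(n-1)\rho$ because $\alpha(a'-a)\geq0$.
Every vertex $u$ on the path satisfies $a'-\rho\leq z_u\leq a+\rho$, and so $a-n\rho\leq z_u\leq a+\rho$.
Thus the whole path lies in $Q_v$.

\emph{Dual variables.}
Note that $|A|=|B|$.
By duality for the assignment problem \cite[Chapter~2]{peyre-cuturi}, there are real numbers $\xi_a$ and $\zeta_b$ such that $\xi_a-\zeta_b\leq\|a-b\|_q^q$ for all $a\in A$ and $b\in B$, and such that $\sum_a\xi_a-\sum_b\zeta_b$ is the cost of an optimal bijection.
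For each vertex $v$, let
\[
J_v=\big\{\lambda\in\R:\ \zeta_b\leq\lambda<\xi_a\text{ for some }a\in A\text{ and }b\in B\text{ that both lie in }Q_v\big\}.
\]
If $J_v$ is non-empty, it is the interval from the smallest such $\zeta_b$ to the largest such $\xi_a$.
Its length is therefore at most $n(2n+2)^qr_v^q$.

\emph{A rank inequality for each level.}
For $\lambda\in\R$, put
\[
S_\lambda=\{a\in A:\xi_a>\lambda\},\qquad T_\lambda=\{b\in B:\zeta_b>\lambda\},\qquad Z_\lambda=\{v:\lambda\in J_v\}.
\]
We claim that $|S_\lambda|\leq|T_\lambda|+|Z_\lambda|$.
Consider the paths from inputs in $S_\lambda$ to outputs in $S_\lambda$.
Together they compute the identity matrix of $\kk^{S_\lambda}$.
Write $1=\Lambda+\Theta$, where $\Lambda$ is the contribution of the paths that meet $T_\lambda\cup Z_\lambda$, and $\Theta$ is the contribution of the others.
Splitting each path at its first vertex in $T_\lambda\cup Z_\lambda$ writes $\Lambda$ as a sum of at most $|T_\lambda|+|Z_\lambda|$ matrices of rank at most one.

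Now take a path from $a$ to $a'$ that contributes to $\Theta$.
It passes through some $b\in B\setminus T_\lambda$, so $\zeta_b\leq\lambda<\xi_a$.
If we had $\alpha(a')\geq\alpha(a)$, then $a$ and $b$ would lie in $Q_v$ for a vertex $v$ of the path, and $v$ would belong to $Z_\lambda$.
Hence $\alpha(a')<\alpha(a)$.
So $\Theta$ is nilpotent and $\Lambda=1-\Theta$ is invertible, which proves the claim.

\emph{Integration.}
Using $|A|=|B|$ for the first equality,
\[
\sum_a\xi_a-\sum_b\zeta_b=\int_\R\big(|S_\lambda|-|T_\lambda|\big)\,d\lambda\;\leq\;\int_\R|Z_\lambda|\,d\lambda\;\leq\; n(2n+2)^q\sum_vr_v^q.\qedhere
\]
\end{proof}

\section{Stability of Betti signed barcodes}\label{sec:betti}

In this section we prove \cref{thm:main}.
Costs are taken with respect to $q=p+n-2$.
A \emph{contraction} of a finite complex $(P,d)$ of free modules is a matrix $H$ of degree $1$ with $dH+Hd=1$.
It is not required to be a morphism.

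\begin{proposition}\label{prop:contraction}
Let $X\in\pmd^n_R$ with $\|X\|_p<t<\infty$.
The minimal resolution of $X$ has a contraction of cost $\lesssim R^{n-2}t^p$.
\end{proposition}

\begin{proof}
Let $r_j=2^{-j}R$, and fix $J\geq1$.
For $0\leq j<J$, let $P^j$ be the minimal resolution of the module $X_{r_j}$ of \cref{prop:grid}, and let $P^J$ be that of $X$.
Then $P^0=0$, and $P^j$ and $P^{j-1}$ resolve $3r_j$-interleaved modules.
\cref{lem:lift} gives chain maps $u_j:P^j\to P^{j-1}$ and $v_j:P^{j-1}\to P^j$ of rise at most $3r_j$, and $h_j$ of rise at most $6r_j$, with $1-v_ju_j=dh_j+h_jd$.
Define
\[
H_0=0,\qquad H_j=h_j+v_jH_{j-1}u_j .
\]
By induction, $H_j$ is a contraction of $P^j$.

We build a network that computes $H_J$.
For each level $1\leq j\leq J$, take two copies $I_j$ and $O_j$ of the basis of $P^j$, and give their vertices weight $12r_j$.
Draw edges $I_j\to I_{j-1}$, $I_j\to O_j$, and $O_{j-1}\to O_j$ for the non-zero entries of $u_j$, $h_j$, and $v_j$, respectively.
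The inputs are $I_J$ and the outputs are $O_J$.
Consider a path whose smallest level is $j$.
It uses at most one edge from each $u_i$ and each $v_i$ with $i>j$, and at most one further edge, which comes from some $h_i$ with $i\geq j$.
Along it, each coordinate therefore increases by at most $6r_j+2\sum_{i>j}3r_i\leq12r_j$.
This is condition (2) of \cref{def:network}.

By \cref{prop:grid} and the identity $q-n+1=p-1$, the cost of the network is
\[
2\cdot12^q\Big(\sum_{1\leq j<J}|\beta(X_{r_j})|\,r_j^q+|\beta(X)|\,r_J^q\Big)
\;\lesssim\;R^{n-2}\sum_{j\geq1}w(E_{r_j}X)\,r_j^{p-1}+|\beta(X)|\,r_J^q .
\]
Since $w(E_rX)$ is non-increasing, $w(E_{r_j}X)\,r_j^{p-1}\lesssim\int_{r_j/2}^{r_j}w(E_rX)\,r^{p-2}dr$.
So the sum is $\lesssim\|X\|_p^p$.
The last term is at most $R^{n-2}t^p$ once $J$ is large.
\end{proof}

\begin{definition}
Two finite complexes $P$ and $Q$ of free modules are \emph{$\tau$-equivalent} if there are matrices $F:P\to Q$ and $G:Q\to P$ of degree $0$ that commute with the differentials, and matrices $H:P\to P$ and $H':Q\to Q$ of degree $1$, all of cost at most $\tau$, such that
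\[
1-GF=dH+Hd\qquad\text{and}\qquad1-FG=dH'+H'd .
\]
\end{definition}

This relation is symmetric.
Two $\tau$-equivalences compose by the formulas
\[
F=F_2F_1,\qquad G=G_1G_2,\qquad H=H_1+G_1H_2F_1,\qquad H'=H_2'+F_2H_1'G_2 .
\]
By \cref{lem:cost}, the result is a $\tau'$-equivalence with $\tau'\lesssim\tau$.
We will compose only four equivalences.
The \emph{cone} of a chain map $F:P\to Q$ has terms $Q_k\oplus P_{k-1}$ and differential
\[
\partial=\begin{pmatrix}d&F\\0&-d\end{pmatrix}.
\]

\begin{lemma}\label{lem:equivalence}
Let $\varphi:M\to N$ be a monomorphism or an epimorphism in $\pmd^n_R$ with $\dft(\varphi)<t<\infty$.
Then the minimal resolutions $P$ of $M$ and $Q$ of $N$ are $\tau$-equivalent for some $\tau\lesssim R^{n-2}t^p$.
\end{lemma}

\begin{proof}
Lift $\varphi$ to a morphism $F:P\to Q$.
Its cone has homology in at most one degree, and that homology $X$ is either $\coker\varphi$ or $\ker\varphi$.
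Being a finite complex of projectives, the cone is homotopy equivalent to the minimal resolution of $X$, up to a shift of degree.
So there are chain morphisms $u$ and $v$ between the two complexes, and a morphism $s$ of degree $1$, with $1-vu=\partial s+s\partial$.
If $H_X$ is the contraction given by \cref{prop:contraction}, then $s+vH_Xu$ is a contraction of the cone, of cost $\lesssim R^{n-2}t^p$.
Write it in blocks as
\[
\begin{pmatrix}H'&*\\G&-H\end{pmatrix}.
\]
The contraction identity gives $Gd=dG$, $\;dH'+H'd+FG=1$, and $dH+Hd+GF=1$.
\end{proof}

\begin{lemma}\label{lem:involution}
If the minimal resolutions $P$ of $M$ and $Q$ of $N$ are $\tau$-equivalent, then $\W{q}(\sB(M),\sB(N))^q\lesssim\tau$.
\end{lemma}

\begin{proof}
We work on the cone of $F$, regarded as a complex of vector spaces with a labeled basis.
Put
\[
s=\begin{pmatrix}H'&0\\G&-H\end{pmatrix},\qquad U=\begin{pmatrix}0&H'F-FH\\0&0\end{pmatrix}.
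\]
A direct computation gives $\partial s+s\partial=1+U$.
So $U$ commutes with $\partial$, and clearly $U^2=0$.
Hence $h=s(1-U)$ satisfies $\partial h+h\partial=1$.
This identity implies that $\partial h\partial=\partial$ and $\partial h^2=h^2\partial$.
It follows that $\tilde h=h\partial h$ satisfies $\partial\tilde h+\tilde h\partial=1$ and $\tilde h^2=0$.
Therefore
\[
(\partial+\tilde h)^2=1 .
\]
The matrix $\partial+\tilde h$ has cost $\lesssim\tau$ by \cref{lem:cost}, and it exchanges the even and odd parts of the cone.
These have bases $\beta_{2\N}(N)\cup\beta_{2\N+1}(M)$ and $\beta_{2\N+1}(N)\cup\beta_{2\N}(M)$.
Apply \cref{prop:matching} to its two off-diagonal blocks, which are mutually inverse.
\end{proof}

\begin{theorem}\label{thm:algebraic}
Let $q=p+n-2$.
For all $M,N\in\pmd^n_R$, we have $\W{q}(\sB(M),\sB(N))^q\lesssim R^{n-2}\Delta_p(M,N)^p$.
\end{theorem}

\begin{proof}
Let $\Delta_p(M,N)<t<\infty$, and choose $M\to Y\leftarrow N$ of total defect less than $t$.
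Factoring both morphisms through their images connects $M$ to $N$ by four monomorphisms and epimorphisms, each of defect less than $t$.
Apply \cref{lem:equivalence} to each of them, compose the four equivalences, and apply \cref{lem:involution}.
Then let $t$ decrease to $\Delta_p(M,N)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Combine \cref{thm:algebraic} with \cref{prop:compare}.
\end{proof}

\section{Stability of rank exact decompositions}\label{sec:rank}

In this section we prove \cref{thm:rank} by applying \cref{thm:algebraic} in $2n$ parameters.
For an $n$-parameter module $M$, define a $2n$-parameter module by
\[
K_M(x,y)=\ker\big(M(\min(x,y))\to M(y)\big).
\]
Let $\overline M=M/\mathsf{t}M$, where $\mathsf{t}M$ consists of the elements that are killed by some structure morphism.

Let $\pi_1M(x,y)=M(\min(x,y))$, and let $\pi_2M(x,y)$ be $M(y)$ if $x\geq0$ and zero otherwise.
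The functors $\pi_1$ and $\pi_2$ are exact, and they send $F_a$ to $F_{(a,a)}$ and $F_{(0,a)}$, respectively.
For $M\in\pmd^n_R$ we have $K_M=\ker(\pi_1M\to\pi_2M)\in\pmd^{2n}_R$, and $\overline M\cong E_RM\in\pmd^n_R$.

\begin{lemma}\label{lem:hooks}
Let $M\in\pmd^n_R$.
The finite bars of $\beta^{\mathsf{rk}}_k(M)$ are the points of $\beta_k(K_M)$ off the diagonal, and its infinite bars are the points of $\beta_k(\overline M)$, with multiplicity.
\end{lemma}

\begin{proof}
Let $L_\bullet\to M$ be the minimal rank exact resolution.
At each point, the functor $M\mapsto K_M$ is either zero or $\Hom(L,-)$ for a hook $L$.
So $K_{L_\bullet}\to K_M$ is a resolution.
We have $K_{F_a}=0$, and for a finite hook there is an exact sequence
\[
0\to F_{(b,b)}\to F_{(a,b)}\to K_{L_{a,b}}\to0 .
\]
Let $z\in\R^{2n}$ be off the diagonal.
By this sequence, the higher derived functors of $T_z$ vanish on $K_{L_{a,b}}$, and $T_z(K_{L_{a,b}})$ is $\kk$ if $z=(a,b)$ and zero otherwise.
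So the complex $T_z(K_{L_\bullet})$ computes the derived functors of $T_z$ on $K_M$.
Its differential is zero by minimality, since a non-zero endomorphism of a hook is an isomorphism.
This proves the first claim.

For the finitely many modules in the resolution, $\mathsf{t}(-)(x)=\Hom(L_{x,y},-)$ when $y$ is large.
So $\mathsf{t}L_\bullet\to\mathsf{t}M$ is exact, and hence so is $\overline{L_\bullet}\to\overline M$.
The latter is obtained by deleting the finite hooks, and it is a minimal free resolution.
\end{proof}

\begin{lemma}\label{lem:kernel}
For $M,N\in\pmd^n_R$, we have $\Delta_p(K_M,K_N)\leq3\Delta_p(M,N)$ and $\Delta_p(\overline M,\overline N)\leq\Delta_p(M,N)$.
\end{lemma}

\begin{proof}
The functor $\pi_2$ sends a plate to a plate of the same width.
If a plate $X$ is supported in $\{s\leq z_l<s+\eta\}$, then $\pi_1X$ is supported in $\{s\leq\min(x_l,y_l)<s+\eta\}$.
The part with $x_l\geq s+\eta$ is a submodule, which is a plate in $\{s\leq y_l<s+\eta\}$, and the quotient is a plate in $\{s\leq x_l<s+\eta\}$.
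Both functors are exact and commute with $E_r$.
Hence $\|\pi_1X\|_p\leq2\|X\|_p$ and $\|\pi_2X\|_p\leq\|X\|_p$ for every module $X$.

Let $\varphi:M\to Y$ be a morphism in $\pmd^n_R$.
The kernel of $K_\varphi$ embeds in $\pi_1\ker\varphi$.
Let $V\subseteq\pi_1M$ be the preimage of $K_Y$ under $\varphi$.
Then $K_Y/\varphi(V)$ embeds in $\pi_1\coker\varphi$.
Also, $\varphi(V)/\varphi(K_M)$ is a quotient of $V/K_M$, which embeds in $\pi_2\ker\varphi$.
By \cref{lem:size}, $\dft(K_\varphi)\leq3\dft(\varphi)$.

If $\dft(\varphi)<\infty$, then $\varphi$ is an isomorphism at $R\one$ by \cref{prop:grid}.
So $\overline M\to\overline Y$ is a monomorphism.
Its cokernel is a quotient of $\coker\varphi$, so its defect is at most $\dft(\varphi)$.
\end{proof}

\begin{theorem}\label{thm:rank-algebraic}
Let $q=p+2n-2$.
For all $M,N\in\pmd^n_R$, we have $\W{q}(\rB(M),\rB(N))^q\lesssim R^{2n-2}\Delta_p(M,N)^p$.
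\end{theorem}

\begin{proof}
By \cref{thm:algebraic} in $2n$ parameters and \cref{lem:kernel}, there is a matching between $\sB(K_M)$ and $\sB(K_N)$ whose $q$th powers sum to $\lesssim R^{2n-2}\Delta_p(M,N)^p$.
Discard the points on the diagonal, and leave their partners unmatched.
By \cref{lem:hooks}, this gives a matching of the finite bars of no greater cost.

For the infinite bars, apply \cref{thm:algebraic} to $\overline M$ and $\overline N$, with exponent $q'=p+n-2$.
Points $a,a'\in[0,R]^n$ satisfy $\|a-a'\|_q^q\leq R^n\|a-a'\|_{q'}^{q'}$, so these bars also contribute $\lesssim R^{2n-2}\Delta_p(M,N)^p$.
\end{proof}

\begin{proof}[Proof of \cref{thm:rank}]
Combine \cref{thm:rank-algebraic} with \cref{prop:compare}.
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

In this section we prove \cref{prop:sharp}.
The \emph{signed multiplicity} of $z$ in $\sB(X)$ is its multiplicity in even degrees minus its multiplicity in odd degrees.
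By exactness, $\dim X(z)$ is the sum of the signed multiplicities of all $y\leq z$.

\begin{proof}[Proof of \cref{prop:sharp}]
Let $\varepsilon=1/m$.
All labels below lie in $\varepsilon\Z^n$, so all bars do too, and distinct bars are at distance at least $\varepsilon$.

(1) Let $\A$ be the set of $y\in\varepsilon\N^{n-1}$ whose coordinates sum to $1$.
It is an antichain with at least $m^{n-2}/(n-2)!$ elements.
Let $X$ have one generator at $0$, killed by one relation at $(0,y)$ for each $y\in\A$ and by one more relation at $(\varepsilon,0,\dots,0)$.
Moving the last relation to $0$ gives a presentation of the zero module.
So $M=X^{\oplus k}$ and $N=0$ satisfy $d^p_I(M,N)^p\leq k\varepsilon^p$.

Each $(0,y)$ with $y\in\A$ is a minimal point of the positive orthant at which $X$ vanishes.
It therefore has signed multiplicity $-k$ in $\sB(M)$.
So at least $k|\A|$ odd bars are matched to bars at different points, and $\W{q}(\sB(M),\sB(N))^q\geq k|\A|\varepsilon^q$.

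(2) Let $\A$ be the set of $(y,c)\in\varepsilon\N^{n-1}\times\varepsilon\N^n$ whose coordinates sum to $1$.
It is an antichain with at least $m^{2n-2}/(2n-2)!$ elements.
For $t=(y,c)\in\A$, put $a_t=(0,y)$ and $b_t=c+2$.
Let $X$ have a generator $e$ at $0$, generators $e_t$ at $a_t$, and relations $e=e_t$ at $b_t$.
Let $X'$ be defined in the same way, but with $e$ at $(\varepsilon,0,\dots,0)$.
Then $M=X^{\oplus k}$ and $N=X'^{\oplus k}$ satisfy $d^p_I(M,N)^p\leq k\varepsilon^p$.

Fix $t\in\A$.
Both $K_X$ and $K_{X'}$ vanish at all points strictly below $(a_t,b_t)$.
At $(a_t,b_t)$ itself, $K_X$ is spanned by $e-e_t$, while $K_{X'}$ is zero.
By \cref{lem:hooks}, the bar $(a_t,b_t)$ has signed multiplicity $k$ in $\rB(M)$ and $0$ in $\rB(N)$.
Its distance to the diagonal is at least $1/2\geq\varepsilon$.
So at least $k|\A|$ bars of $\rB_+(M)\cup\rB_-(N)$ are either unmatched or matched to a different bar, and each contributes at least $\varepsilon^q$.
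\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Stability of sublevel set persistence}
For a monotonic function $f$ on the cells of a finite CW-complex, $H_i(f)$ denotes the $i$th homology module of its sublevel set filtration.
It is the homology of a complex of free modules whose matrices are the cellular boundary matrices and whose labels are given by $f$.

\begin{proof}[Proof of \cref{cor:cellular}]
By \cref{lem:relabel}, $\sum_i\Delta_p(H_i(f),H_i(g))^p\leq2(4n)^p\|f-g\|_p^p$, since each cell is counted for at most two values of $i$.
Now apply \cref{thm:algebraic}.
\end{proof}

\subsection{Stability for Lipschitz functions}
The next proof adds up perturbations at many scales.
This is possible because $\Delta_p$ satisfies the triangle inequality, although $\W{q}$ does not.

\begin{proof}[Proof of \cref{cor:lipschitz}]
Let $p=q-n+2$, so that $p>D\geq1$, and let $R=1$.
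In this proof, constants may also depend on $D$.
The grid of mesh $2^{-j}$ has $\lesssim2^{jD}$ cells.
Transfer $f_j$ to the grid of mesh $2^{-j-1}$ by giving each cell the value of the smallest coarse cell that contains it.
This does not change the sublevel sets, and the new function differs from $f_{j+1}$ by at most $2^{-j}$ on each cell.
By \cref{lem:relabel},
\[
\Delta_p(H_i(f_j),H_i(f_{j+1}))\lesssim2^{-j(1-D/p)} ,
\]
and the same holds for $g$.

Let $\varepsilon=\|f-g\|_\infty+2^{-\min(j,j')}$, so $\varepsilon\leq2$, and let $k\in\N$ be least with $2^{-k}\leq\varepsilon$.
Then $k\leq\min(j,j')$ and $2^{-k}\geq\varepsilon/2$.
Pass from $f_j$ to $f_k$, then to $g_k$, and then to $g_{j'}$.
\cref{lem:triangle,lem:relabel} and two geometric series give
\[
\Delta_p(H_i(f_j),H_i(g_{j'}))\lesssim2^{-k(1-D/p)}+2^{kD/p}\varepsilon\lesssim\varepsilon^{1-D/p}.
\]
By \cref{thm:algebraic}, the $q$th power of the dissimilarity is $\lesssim\varepsilon^{p-D}=\varepsilon^{q-(D+n-2)}$.
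\end{proof}

The versions for $\rB$ follow in the same way from \cref{thm:rank-algebraic}.

\section{Discussion}

\subsection*{The question of Oudot and Scoccola}
The inequality proposed in \cite[Question~9.1]{oudot-scoccola} is $\W{p}(\sB(M),\sB(N))\leq c\,d^p_I(M,N)$, with $c$ depending only on $n$ and $p$.
It holds exactly when $n\leq2$ or $p=\infty$.
The case $n=2$ is \cref{cor:two}, the case $n=1$ follows by giving all labels a second coordinate equal to zero, and the case $p=\infty$ is \cite[Theorem~1.1]{oudot-scoccola}.
The remaining cases are excluded by \cref{prop:sharp}, and for them \cref{thm:main} is the sharp substitute when $p>1$.
The factor $R^{n-2}$ is forced by rescaling.

\subsection*{Betti numbers versus Hilbert functions}
Our theorems need the bars that occur with both signs.
Consider the module $\bigoplus_{0\leq j<m}L_{(j/m)\one,((j+1)/m)\one}$, as in \cite[Example~5.4]{oudot-scoccola}.
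For $p>1$, its $p$-presentation distance to zero tends to $0$ as $m\to\infty$.
After opposite bars are cancelled, its Betti signed barcode is $(\{0\},\{\one\})$ for every $m$.
So \cref{thm:main} has no analogue for minimal Hilbert decompositions.

\subsection*{The endpoint $p=1$}
We have not optimized our constants, and they diverge as $p\to1$, because of the sum over scales in \cref{prop:contraction}.
Since $d^p_I\leq d^1_I$, \cref{thm:main} shows that $d^1_I$ controls the Betti numbers in $\W{q}$ for every $q>n-1$.
\cref{prop:sharp} shows that it does not for $q<n-1$.
The value $q=n-1$ is covered by \cite[Theorem~1.5]{oudot-scoccola} when $n=2$.
We leave it open for larger $n$, along with the corresponding value $q=2n-1$ for $\rB$.

\begin{question}
Let $n\geq3$.
Is there a constant $C$, depending only on $n$, such that all $M,N\in\pmd^n_R$ satisfy
\[
\W{n-1}\big(\sB(M),\sB(N)\big)^{n-1}\leq C\,R^{\,n-2}\,d^1_I(M,N)\;?
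\]
\end{question}

\begin{thebibliography}{99}

\bibitem{asashiba-patel}
H.~Asashiba and A.~K. Patel,
\emph{Complex matching distance and stability for minimal projective resolutions, with applications to persistence},
arXiv:2602.15726, 2026.

\bibitem{bjerkevik}
H.~B. Bjerkevik,
\emph{On the stability of interval decomposable persistence modules},
Discrete Comput. Geom. 66 (2021), 92--121.

\bibitem{bjerkevik-lesnick}
H.~B. Bjerkevik and M.~Lesnick,
\emph{$\ell^p$-distances on multiparameter persistence modules},
arXiv:2106.13589, 2021.

\bibitem{boo}
M.~B. Botnan, S.~Oppermann, and S.~Oudot,
\emph{Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions},
Found. Comput. Math. 25 (2025), 1815--1874.

\bibitem{boos}
M.~B. Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola,
\emph{On the bottleneck stability of rank decompositions of multi-parameter persistence modules},
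Adv. Math. 451 (2024), 109780.

\bibitem{bss}
P.~Bubenik, J.~Scott, and D.~Stanley,
\emph{Exact weights, path metrics, and algebraic Wasserstein distances},
arXiv:1809.09654, 2018.

\bibitem{cehm}
D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer, and Y.~Mileyko,
\emph{Lipschitz functions have $L_p$-stable persistence},
Found. Comput. Math. 10 (2010), 127--139.

\bibitem{amplitudes}
B.~Giunti, J.~S. Nolan, N.~Otter, and L.~Waas,
\emph{Amplitudes in persistence theory},
arXiv:2107.09036, 2021.

\bibitem{loiseaux}
D.~Loiseaux, L.~Scoccola, M.~Carri\`ere, M.~B. Botnan, and S.~Oudot,
\emph{Stable vectorization of multiparameter persistent homology using signed barcodes as measures},
Advances in Neural Information Processing Systems 36 (2023).

\bibitem{miller-sturmfels}
E.~Miller and B.~Sturmfels,
\emph{Combinatorial Commutative Algebra},
Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{oudot-scoccola}
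S.~Oudot and L.~Scoccola,
\emph{On the stability of multigraded Betti numbers and Hilbert functions},
SIAM J. Appl. Algebra Geom. 8 (2024), 54--88. Numbering refers to arXiv:2112.11901.

\bibitem{peyre-cuturi}
G.~Peyr\'e and M.~Cuturi,
\emph{Computational optimal transport},
Found. Trends Mach. Learn. 11 (2019), 355--607.

\bibitem{noise}
M.~Scolamiero, W.~Chach\'olski, A.~Lundman, R.~Ramanujam, and S.~\"Oberg,
\emph{Multidimensional persistence and noise},
Found. Comput. Math. 17 (2017), 1367--1406.

\bibitem{skraba-turner}
P.~Skraba and K.~Turner,
\emph{Wasserstein stability for persistence diagrams},
arXiv:2006.16824, 2020.

\end{thebibliography}

\end{document}
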